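\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q^\beta}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Cyl}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Particle Approximation of the Wasserstein Diffusion\\ without Markov Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andres and von Renesse proved that the empirical measure of a system of coupled Bessel processes on $[0,1]$ converges to the Wasserstein diffusion, provided the limiting Dirichlet form is Markov unique. We give a short proof of this convergence which does not need that hypothesis. Averaging over translates of a sampling grid turns a function of the particles into an element of the domain of the limiting form, and its energy is controlled by one explicit ratio of Dirichlet densities.
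\end{abstract}

\section{Introduction}

Let $\PP$ be the space of Borel probability measures on $[0,1]$ with the weak topology. For each $\beta>0$, von Renesse and Sturm \cite{vRS} constructed two objects on $\PP$:
\begin{itemize}
\item[i)] the \emph{entropic measure} $\mathbb P^\beta$, which is the law of the random measure whose quantile function is the Dirichlet process with parameter $\beta$;
\item[ii)] the \emph{Wasserstein diffusion} $(\mu_t)_{t\ge0}$, a continuous $\mathbb P^\beta$-reversible Markov process whose intrinsic metric is the quadratic Wasserstein distance.
\end{itemize}
The Dirichlet form $\E$ of this process is the closure in $L^2(\mathbb P^\beta)$ of
\[
F\mapsto\int_\PP\Big\|\sum_{j=1}^k\partial_jU\bigl(\langle\varphi_1,\mu\rangle,\dots,\langle\varphi_k,\mu\rangle\bigr)\,\varphi_j'\Big\|_{L^2(\mu)}^2\,\mathbb P^\beta(d\mu),
\]
defined for $F(\mu)=U(\langle\varphi_1,\mu\rangle,\dots,\langle\varphi_k,\mu\rangle)$ with $U$ and $\varphi_j$ smooth. We always start $(\mu_t)$ from $\mathbb P^\beta$.

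Andres and von Renesse \cite{AvR} introduced an explicit reversible particle system and showed that it converges to $(\mu_t)$ if $\E$ is Markov unique. They prove Mosco convergence \cite{Mo} on varying Hilbert spaces \cite{KS}. Its harder half, the lower bound on the energies, comes from passing to the limit in an integration by parts formula with a singular drift. This places the limit function in a weakly defined Sobolev space, and Markov uniqueness is assumed in order to identify that space with the domain $\Dom(\E)$. Sturm \cite{St} later obtained an unconditional approximation along dyadic particle numbers by restricting $\E$ to functions of the cell averages of the quantile function. His particle system is a different one, with an invariant density given by an iterated integral.

The purpose of this note is to prove the theorem of \cite{AvR} directly. From a function $u$ of the particle positions we build a function $v\in\Dom(\E)$ by evaluating $u$ on the values of the quantile function along a shifted grid, and averaging over the shift. A single point evaluation is not continuous on $L^2([0,1])$, but the average is continuously differentiable, and Jensen's inequality bounds its energy. This replaces both the limit of the integration by parts formulas and the uniqueness assumption. Generators never appear, and the rest of the argument only requires the convergence of the numbers $\langle f,G_\lambda f\rangle$, where $G_\lambda$ is the resolvent.

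The use of quantile functions and the general plan, tightness followed by convergence of Dirichlet forms, are those of \cite{AvR}. Our tightness proof is the standard one based on the Lyons--Zheng decomposition \cite{LZ,Ta}, an option already pointed out in \cite{AvR}. The variational treatment of resolvents is classical, cf.\ \cite{Mo}. Averaging over translates of a lattice is a familiar device in the $\Gamma$-convergence of finite difference energies, see e.g.\ \cite{Ch}. To our knowledge its application to the Dirichlet process, in Lemmas \ref{lem:shift} and \ref{lem:transfer}, is new. We make no claim about Markov uniqueness itself.

\section{Set Up and Main Result}

Fix $\beta>0$. For $N\ge2$ let $\Sigma_N=\{x\in\R^{N-1}:0\le x_1\le\dots\le x_{N-1}\le1\}$. With $x_0=0$ and $x_N=1$, put
\[
q_N(dx)=\frac{\Gamma(\beta)}{\Gamma(\beta/N)^N}\prod_{i=1}^N(x_i-x_{i-1})^{\frac\beta N-1}\,dx_1\cdots dx_{N-1}.
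\]
Write $C^\infty(\Sigma_N)$ for the restrictions to $\Sigma_N$ of smooth functions on $\R^{N-1}$, and let $\E^N$ be the closure in $L^2(q_N)$ of
\[
\E^N(u,u)=\int_{\Sigma_N}|\nabla u|^2\,dq_N,\qquad u\in C^\infty(\Sigma_N).
\]
This is a regular, strongly local, conservative Dirichlet form, cf.\ \cite[Section 2]{AvR2}. Let $(X^N_t)_{t\ge0}$ be its diffusion with initial law $q_N$, and set
\[
\mu^N_t=\frac1{N-1}\sum_{i=1}^{N-1}\delta_{X^{N,i}_{Nt}} .
\]

\begin{theorem}\label{thm:main}
For every $\beta>0$, the processes $(\mu^N_t)_{t\ge0}$ converge in law in $C(\R_+,\PP)$ to the Wasserstein diffusion $(\mu_t)_{t\ge0}$ as $N\to\infty$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{AvR} with the hypothesis of Markov uniqueness removed. Formally, $X^N$ is a chain of Brownian particles in which neighbours reflect each other and interact as Bessel processes of dimension $\beta/N$. We use only the Dirichlet form.
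\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
The laws of $(\mu^N_\cdot)$, $N\ge2$, are tight on $C(\R_+,\PP)$.
\end{proposition}

\begin{proof}
For $F\in C^\infty(\Sigma_N)$ and $T>0$, the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} gives
\[
F(X^N_T)-F(X^N_0)=\tfrac12\bigl(M_T-\hat M_T\bigr).
\]
Here $M$ is a continuous martingale with $M_0=0$ and $[M]_T=2\int_0^T|\nabla F|^2(X^N_s)\,ds$. The variable $\hat M_T$ is the same functional of the time-reversed path, so it has the same law as $M_T$.

Let $p_j(y)=y^j/j$ for $j\ge1$, and take $F(x)=\frac1{N-1}\sum_ip_j(x_i)$ and $T=Nt$. Then $|\nabla F|^2\le\frac1{N-1}$, so $[M]_T\le4t$. By stationarity and the Burkholder--Davis--Gundy inequality,
\[
\norm{\langle p_j,\mu^N_{s+t}-\mu^N_s\rangle}_{L^4}\le C\sqrt t
\]
with a universal constant $C$. The metric $d(\mu,\nu)=\sum_j2^{-j}|\langle p_j,\mu-\nu\rangle|$ induces the topology of $\PP$, and Minkowski's inequality gives $\EE\,d(\mu^N_{s+t},\mu^N_s)^4\le C^4t^2$. As $\PP$ is compact, Kolmogorov's tightness criterion applies.
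\end{proof}

\subsection{Identification of the Limit}

\subsubsection{The $\G$-Parameterization}

Let $\G$ be the set of right continuous nondecreasing maps $g:[0,1)\to[0,1]$. It is a compact convex subset of $L^2=L^2([0,1],dt)$, and $\rho(g)=g_*(dt)$ defines a homeomorphism $\rho:\G\to\PP$.

Let $(\gamma_t)_{t\ge0}$ be a gamma process: $\gamma_0=0$, and the increments $\gamma_{t+s}-\gamma_t$ are independent and gamma distributed with shape $\beta s$ and scale $1$. The Dirichlet process is $D(t)=\gamma_t/\gamma_1$, $0\le t<1$. Its law $\Q$ on $\G$ satisfies $\rho_*\Q=\mathbb P^\beta$. We use the classical fact that independent gamma variables of scale $1$, divided by their sum, form a Dirichlet distributed vector with the same shape parameters, and that this vector is independent of the sum. In particular $D$ is independent of $(\gamma_t)_{t\ge1}$, and $\EE[\gamma_t/\gamma_{t'}]=t/t'$ for $0<t\le t'$.

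Put $H=L^2(\G,\Q)$. Let $\Cyl$ be the algebra of cylinder functions
\[
\phi(g)=U\bigl(\langle\psi_1,g\rangle_{L^2},\dots,\langle\psi_k,g\rangle_{L^2}\bigr),\qquad U\in C^1(\R^k),\ \psi_j\in L^2,\ k\ge1 .
\]
They are Lipschitz on $\G$, and they are dense in $C(\G)$ by the Stone--Weierstrass theorem. The only result we need about the limit process is its construction \cite[Theorems 7.5, 7.8, 7.17]{vRS}, summarized in \cite[Section 2]{St}: with $\nabla$ denoting the $L^2$-gradient, the form
\begin{equation}\label{eq:form}
\E(\phi,\phi)=\int_\G\norm{\nabla\phi(g)}_{L^2}^2\,\Q(dg),\qquad\phi\in\Cyl,
\end{equation}
is closable in $H$, and its closure, also denoted by $\E$, is the Dirichlet form of the stationary diffusion $g_t=\rho^{-1}(\mu_t)$.

The gradient extends by continuity to a map $\nabla:\Dom(\E)\to L^2(\Q\otimes dt)$, and \eqref{eq:form} remains valid on $\Dom(\E)$. Moreover,
\begin{equation}\label{eq:C1}
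\text{every $v\in C^1(L^2)$ lies in $\Dom(\E)$, and $\nabla v$ is its Fr\'echet gradient.}
\end{equation}
Indeed, let $\Pi_n$ be finite rank orthogonal projections increasing to the identity of $L^2$. Then $v\circ\Pi_n\in\Cyl$. These functions and their gradients $\Pi_n\nabla v(\Pi_n\,\cdot)$ converge to $v$ and $\nabla v$ uniformly on the compact set $\G$.

On the particle side let $H^N=L^2(q_N)$, and define
\[
\iota(x)=\sum_{i=1}^{N-1}x_i\one_{J_i},\qquad J_i=\Bigl[\frac{i-1}{N-1},\frac i{N-1}\Bigr),\qquad g^N_t=\iota(X^N_{Nt}).
\]
Then $\rho(g^N_t)=\mu^N_t$. For a function $f$ on $\G$ we write $f_N=f\circ\iota$. By Proposition \ref{prop:tight}, Theorem \ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:fdd}
The finite dimensional distributions of $(g^N_\cdot)$ converge to those of $(g_\cdot)$.
\end{proposition}

\subsubsection{Finite Dimensional Approximation of the Resolvent}

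Let $P_t$ and $G_\lambda$ be the semigroup and resolvent of $\E$, and let $P^N_t$ and $G^N_\lambda$ be those of $N\E^N$, the form of $(X^N_{Nt})_{t\ge0}$. Proposition \ref{prop:fdd} will be deduced from the following limit.

\begin{theorem}\label{thm:res}
For all $f\in\Cyl$ and $\lambda>0$,
\[
m_N:=\langle f_N,G^N_\lambda f_N\rangle_{H^N}\ \longrightarrow\ m:=\langle f,G_\lambda f\rangle_H .
\]
\end{theorem}

Fix $f$ and $\lambda$ for the rest of this subsection, and introduce the norms
\[
a(v)=\bigl(\E(v,v)+\lambda\norm v_H^2\bigr)^{1/2},\qquad a_N(u)=\bigl(N\E^N(u,u)+\lambda\norm u_{H^N}^2\bigr)^{1/2}.
\]
We have $\langle f,v\rangle_H=\E(G_\lambda f,v)+\lambda\langle G_\lambda f,v\rangle_H$ for $v\in\Dom(\E)$, and likewise for $N\E^N$. Hence $m=a(G_\lambda f)^2$, and by Cauchy--Schwarz
\begin{equation}\label{eq:var}
\sqrt m=\sup_{a(\phi)\le1}\langle f,\phi\rangle_H,\qquad\sqrt{m_N}=\sup_{a_N(u)\le1}\langle f_N,u\rangle_{H^N}.
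\end{equation}
The suprema may be taken over the full domains or over the cores $\Cyl$ and $C^\infty(\Sigma_N)$. To compare them we move test functions in both directions by means of a coupling. For $0\le s<1/N$ set
\[
\pi_sg=\Bigl(g\bigl(s+\tfrac iN\bigr)\Bigr)_{i=1}^{N-1},\qquad r_s=\frac{\gamma_1}{\gamma_{1+s}},\qquad Y_s=r_s\,\pi_sD=\Bigl(\frac{\gamma_{s+i/N}}{\gamma_{1+s}}\Bigr)_{i=1}^{N-1}\in\Sigma_N .
\]
Note that $0<r_s\le1$ and that $r_s$ is independent of $D$.

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item The law of $Y_s$ has a density $h_s$ with respect to $q_N$, and $h_0=1$. For each $\delta\in(0,1)$ there is $N_\delta$ such that for $N\ge N_\delta$ and $0\le s\le\delta/N$,
\[
h_s\le1+2\delta\qquad\text{and}\qquad\norm{h_s-1}_{H^N}^2\le2\delta .
\]
\item For $0\le s<1/N$ we have $\EE\norm{\iota(Y_s)-D}_{L^2}^2\le3/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\alpha=\beta/N$ and $b=\beta s$. The $N$ spacings of $Y_s$ are Dirichlet distributed with parameters $(\alpha+b,\alpha,\dots,\alpha)$, while under $q_N$ all parameters equal $\alpha$. Therefore
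\[
h_s(x)=\frac{\Gamma(\beta+b)\,\Gamma(\alpha)}{\Gamma(\beta)\,\Gamma(\alpha+b)}\;x_1^{\,b}
\le(1+Ns)\,\frac{\Gamma(\beta+b)\,\Gamma(1+\alpha)}{\Gamma(\beta)\,\Gamma(1+\alpha+b)},
\]
where we used $\Gamma(z+1)=z\Gamma(z)$ and $x_1\le1$. Since $0\le b\le\alpha\to0$, the last fraction tends to $1$ uniformly in $s$. This gives the first bound. The second follows from $\int(h_s-1)^2dq_N=\int h_s^2\,dq_N-1\le\sup h_s-1$.

(ii) For $t\in J_i\subset[\frac{i-1}N,\frac{i+1}N]$ we have
\[
|\iota(Y_s)(t)-D(t)|\le(1-r_s)+|D(s+\tfrac iN)-D(t)| .
\]
As $D$ is monotone with $\EE D(t)=t$, the right side has expectation $\frac s{1+s}+|s+\frac iN-t|\le\frac3N$. The left side is at most $1$, so its square obeys the same bound. Now integrate over $t$.
\end{proof}

The case $s=0$ shows that
\begin{equation}\label{eq:weak}
\int k_N\,dq_N\longrightarrow\int k\,d\Q\qquad\text{for all }k\in C(\G).
\end{equation}

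The next lemma is the main step. For $\delta\in(0,1)$ let
\[
A_N=\bigcup_{i=1}^{N-1}\Bigl[\frac iN,\frac{i+\delta}N\Bigr).
\]

\begin{lemma}\label{lem:transfer}
Let $\delta\in(0,1)$ and $N\ge N_\delta$. For every $u\in C^\infty(\Sigma_N)$ there is $v\in\Dom(\E)$ such that
\begin{enumerate}
\item $\nabla v$ vanishes outside $\G\times A_N$;
\item $\delta\,\E(v,v)+\lambda\norm v_H^2\le(1+2\delta)\,a_N(u)^2$;
\item $\bigl|\langle f,v\rangle_H-\langle f_N,u\rangle_{H^N}\bigr|\le\bigl(\sqrt{2\delta}\,\norm f_\infty+3N^{-1/2}\Lip(f)\bigr)\norm u_{H^N}$.
\end{enumerate}
Here $\norm f_\infty$ and $\Lip(f)$ are taken over $\G$.
\end{lemma}

\begin{proof}
Extend $u$ to an element of $C_c^\infty(\R^{N-1})$, and define
\[
v(g)=\frac N\delta\int_0^{\delta/N}\EE\,u(r_s\pi_sg)\,ds,\qquad g\in L^2 .
\]
The expectation is over $r_s$ only. The value $v(g)$ does not change if $g$ is modified on a null set. Let $\xi_g\in L^2$ be zero outside $A_N$ and given on $A_N$ by
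\[
\xi_g\bigl(s+\tfrac iN\bigr)=\frac N\delta\,\EE\bigl[r_s\,\partial_iu(r_s\pi_sg)\bigr],\qquad0\le s<\frac\delta N,\quad1\le i\le N-1 .
\]
The intervals forming $A_N$ are disjoint, so $\int_0^{\delta/N}|\pi_s\eta|^2ds\le\norm\eta_{L^2}^2$ for $\eta\in L^2$. Since $u$ has bounded second derivatives, Taylor's formula yields
\[
|v(g+\eta)-v(g)-\langle\xi_g,\eta\rangle_{L^2}|\le C\norm\eta_{L^2}^2,\qquad\norm{\xi_{g+\eta}-\xi_g}_{L^2}\le C\norm\eta_{L^2},
\]
with $C=C(u,N,\delta)$. Thus $v\in C^1(L^2)$ with $\nabla v(g)=\xi_g$. By \eqref{eq:C1}, $v\in\Dom(\E)$ and (i) holds.

Because $r_s$ is independent of $D$,
\begin{align*}
v(D)&=\frac N\delta\int_0^{\delta/N}\EE\bigl[u(Y_s)\mid D\bigr]\,ds,\\
\norm{\xi_D}_{L^2}^2&=\frac{N^2}{\delta^2}\int_0^{\delta/N}\bigl|\EE\bigl[r_s\nabla u(Y_s)\mid D\bigr]\bigr|^2ds .
\end{align*}
Jensen's inequality, $r_s\le1$ and Lemma \ref{lem:shift}(i) now give (ii):
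\[
\delta\,\E(v,v)+\lambda\norm v_H^2\le\frac N\delta\int_0^{\delta/N}\!\!\int\bigl(N|\nabla u|^2+\lambda u^2\bigr)h_s\,dq_N\,ds\le(1+2\delta)\,a_N(u)^2 .
\]

Finally, $\langle f,v\rangle_H$ is the average of $\EE[f(D)u(Y_s)]$ over $s\in[0,\delta/N]$, and
\[
\EE[f(D)u(Y_s)]-\langle f_N,u\rangle_{H^N}=\EE\bigl[\bigl(f(D)-f(\iota(Y_s))\bigr)u(Y_s)\bigr]+\int f_N\,u\,(h_s-1)\,dq_N .
\]
By Cauchy--Schwarz and Lemma \ref{lem:shift}, the two terms on the right are bounded in absolute value by $\Lip(f)\sqrt{3/N}\sqrt{1+2\delta}\,\norm u_{H^N}$ and $\sqrt{2\delta}\,\norm f_\infty\norm u_{H^N}$ respectively. This proves (iii).
\end{proof}

\begin{remark}
Without the factor $r_s$, the density $h_s$ would contain the unbounded factor $(1-x_{N-1})^{-\beta s}$. Restricting the shift to $s\le\delta/N$ brings $h_s$ close to $1$, at the price of a factor $1/\delta$ in the energy of $v$. We recover this factor below, because $\nabla v$ is carried by an evenly spread set of measure about $\delta$.
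\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:res}]
\emph{Lower bound.} Let $\phi\in\Cyl$. The function $\phi_N$ is $C^1$ on $\R^{N-1}$, so it belongs to $\Dom(\E^N)$ by mollification. From $\partial_i\phi_N(x)=\int_{J_i}\nabla\phi(\iota(x))(t)\,dt$ and Cauchy--Schwarz we get
\[
N|\nabla\phi_N(x)|^2\le\frac N{N-1}\norm{\nabla\phi(\iota(x))}_{L^2}^2 .
\]
Hence $\limsup_Na_N(\phi_N)\le a(\phi)$ by \eqref{eq:weak}. By \eqref{eq:weak} and \eqref{eq:var}, and since $m_N\le\norm f_\infty^2/\lambda$ is bounded,
\[
\langle f,\phi\rangle_H=\lim_N\langle f_N,\phi_N\rangle_{H^N}\le a(\phi)\liminf_N\sqrt{m_N}.
\]
Taking the supremum over $a(\phi)\le1$ gives $m\le\liminf_Nm_N$.

\emph{Upper bound.} Fix $\delta\in(0,1)$ and put $w=G_\lambda f$. The function $e(t)=\int|\nabla w(g)(t)|^2\,\Q(dg)$ is integrable on $[0,1]$ with integral $\E(w,w)$. We have $\delta^{-1}\int_{A_N}\psi\,dt\to\int_0^1\psi\,dt$ for continuous $\psi$. These functionals have norm at most $1/\delta$ on $L^1([0,1])$, so the same holds for every integrable $\psi$. Thus
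\[
\tilde m_N:=\frac1\delta\int_{A_N}e\,dt+\lambda\norm w_H^2\ \longrightarrow\ a(w)^2=m .
\]
Let $N\ge N_\delta$, let $u\in C^\infty(\Sigma_N)$ satisfy $a_N(u)\le1$, and take $v$ from Lemma \ref{lem:transfer}. By part (i) of that lemma, Cauchy--Schwarz, and part (ii),
\begin{align*}
\langle f,v\rangle_H&=\int_\G\int_{A_N}\nabla w\,\nabla v\;dt\,d\Q+\lambda\langle w,v\rangle_H\\
&\le\sqrt{\tilde m_N}\,\bigl(\delta\,\E(v,v)+\lambda\norm v_H^2\bigr)^{1/2}\le\sqrt{(1+2\delta)\,\tilde m_N}.
\end{align*}
Now use part (iii) together with $\norm u_{H^N}\le\lambda^{-1/2}$, and take the supremum over $u$ in \eqref{eq:var}:
\[
\sqrt{m_N}\le\sqrt{(1+2\delta)\,\tilde m_N}+\lambda^{-1/2}\bigl(\sqrt{2\delta}\,\norm f_\infty+3N^{-1/2}\Lip(f)\bigr).
\]
Letting first $N\to\infty$ and then $\delta\to0$ yields $\limsup_Nm_N\le m$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:fdd}}

\begin{lemma}\label{lem:semi}
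For $f,k\in\Cyl$ and $t\ge0$ we have $\norm{P^N_tf_N-k_N}_{H^N}\to\norm{P_tf-k}_H$.
\end{lemma}

\begin{proof}
Let $c_N(t)=\langle f_N,P^N_tf_N\rangle_{H^N}=\EE[f(g^N_0)f(g^N_t)]$. By Proposition \ref{prop:tight}, every subsequence has a further subsequence along which $(g^N_\cdot)$ converges in law to a continuous process. Along it, $c_N$ converges pointwise and boundedly to a continuous function $c$. By Theorem \ref{thm:res},
\[
\int_0^\infty e^{-\lambda t}c(t)\,dt=\langle f,G_\lambda f\rangle_H=\int_0^\infty e^{-\lambda t}\langle f,P_tf\rangle_H\,dt\qquad\text{for all }\lambda>0 .
\]
Uniqueness of Laplace transforms gives $c(t)=\langle f,P_tf\rangle_H$, so the whole sequence $c_N(t)$ converges to this value. By polarization, $\langle k_N,P^N_tf_N\rangle_{H^N}\to\langle k,P_tf\rangle_H$ for all $f,k\in\Cyl$ and $t\ge0$. It remains to pass to the limit in
\[
\norm{P^N_tf_N-k_N}_{H^N}^2=\langle f_N,P^N_{2t}f_N\rangle_{H^N}-2\langle k_N,P^N_tf_N\rangle_{H^N}+\norm{k_N}_{H^N}^2 .\qedhere
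\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fdd}]
By the Stone--Weierstrass theorem it is enough to show that
\begin{equation}\label{eq:prod}
\EE\prod_{j=1}^lf^j(g^N_{t_j})\ \longrightarrow\ \EE\prod_{j=1}^lf^j(g_{t_j})
\end{equation}
for $f^1,\dots,f^l\in\Cyl$ and $0\le t_1<\dots<t_l$. We use induction on $l$. The case $l=1$ is \eqref{eq:weak}, by stationarity.

For $l\ge2$ put $\tau=t_l-t_{l-1}$ and $B=\prod_{j<l}\norm{f^j}_\infty$, and let $k\in\Cyl$. Replace the last factor $f^l(g^N_{t_l})$ on the left of \eqref{eq:prod} by $k(g^N_{t_{l-1}})$. By the Markov property of $X^N$ and stationarity, this changes the expectation by at most $B\norm{P^N_\tau f^l_N-k_N}_{H^N}$. The same replacement changes the right side by at most $B\norm{P_\tau f^l-k}_H$. The new products involve only $l-1$ times, and $f^{l-1}k\in\Cyl$, so the induction hypothesis applies to them. With Lemma \ref{lem:semi} we obtain
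\[
\limsup_N\Bigl|\EE\prod_{j=1}^lf^j(g^N_{t_j})-\EE\prod_{j=1}^lf^j(g_{t_j})\Bigr|\le2B\norm{P_\tau f^l-k}_H .
\]
Since $\Cyl$ is dense in $H$, the right side can be made arbitrarily small. This proves Proposition \ref{prop:fdd}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
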